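# Bergman kernel expansions at singular points, and uniform expansions on Jordan–Kepler varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engliš and Upmeier proved the Tian–Yau–Zelditch expansion on compact subsets of the regular part of a Jordan–Kepler variety, for a flat and a bounded potential. We prove a complete expansion at every singular point of an arbitrary variety, for smooth positively curved metrics. The leading coefficient is the reciprocal of the multiplicity. Fractional powers and logarithms occur in general, but not on Kepler varieties. For the two potentials of Engliš and Upmeier we also obtain complete expansions that are uniform across all singular strata and up to the boundary.

## 1. Introduction

Let $(L,h)$ be a holomorphic line bundle with a smooth metric on a complex manifold $M$. Write $e^{-\phi}$ for its local weights, and assume $\omega=\frac{i}{2\pi}\partial\bar\partial\phi>0$. Let $X\subset M$ be a reduced analytic subset of pure dimension $n\ge1$. We assume one of the following.

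* **(I)** $M$ is compact.
* **(II)** $M$ is $\mathbb C^d$ or a bounded symmetric domain in its circular realization, $L$ is trivial, $\omega$ is uniformly equivalent to the Euclidean or Bergman metric respectively, and $X$ is the intersection of $M$ with an algebraic set.

Put $dV=\omega^n/n!$. The Bergman density, or Kempf distortion function, is
$$\rho_\nu(x)=\sup\Big\{|f(x)|^2_{h^\nu}:\ f\in H^0(X,L^\nu),\ \int_X|f|^2_{h^\nu}\,dV\le1\Big\}.$$

### Kepler varieties

Let $Z$ be an irreducible hermitian Jordan triple of type $(r,a,b)$, and let $1\le\ell<r$. The Kepler variety $Z_\ell$ consists of the elements of rank at most $\ell$. Put
$$\theta=\tfrac a2,\qquad \delta=1+\theta(\ell-1),\qquad \kappa=\theta(r-\ell),\qquad q=b+2\kappa .$$
Then $n=\dim Z_\ell=\ell(\delta+q)$. Let $t_1,\dots,t_\ell$ be the squared singular values of $z\in Z_\ell$. The *flat* potential is $(z|z)=\sum t_i$. The *bounded* potential is $-\log\Delta(z,z)=-\sum\log(1-t_i)$, on the Kepler ball $\{\max t_i<1\}$.

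We use the notation of [FK] for a simple Euclidean Jordan algebra of rank $\ell$ and Peirce constant $a$. It has unit $c$, frame $(e_i)$, determinant $N$, cone $\Omega$, quadratic representation $P$ and Gamma function $\Gamma_\ell$. We identify $t$ with $\sum t_ie_i$. For partitions $\mathbf m$ of length at most $\ell$, let $E^{\mathbf m}$ be the spherical (Jack) polynomials, normalized by $\sum E^{\mathbf m}(t)=e^{\operatorname{tr}t}$. Define
$$g(x)=\frac{\Gamma(x+1+b+\kappa)\,\Gamma(x+\theta+\kappa)}{\Gamma(x+1+q)\,\Gamma(x+\theta)},\qquad c_{\mathbf m}=\prod_{i=1}^\ell g\big(m_i+\theta(\ell-i)\big),$$
$$F_\ell(t)=e^{-\operatorname{tr}t}\sum_{\mathbf m}c_{\mathbf m}E^{\mathbf m}(t).$$
By [EU, Corollary 5.3], with the eigenvalues computed in the proof of [EU, Theorem 5.1], the flat and bounded densities are respectively
$$\rho_\nu(z)=\nu^nF_\ell(\nu t),\qquad \rho_\nu(z)=\frac{\Gamma_\ell(\nu)}{\Gamma_\ell(\nu-n/\ell)}\,N(c-t)^\nu\sum_{\mathbf m}c_{\mathbf m}(\nu)_{\mathbf m}E^{\mathbf m}(t).\tag{1}$$
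For $j<\ell$, define $F_j$ in the same way, with $j$ variables and the *same* $g$. Put $F_0=1$.

### Previous results

Engliš and Upmeier [EU, Corollary 6.4] expanded both densities in (1) in powers of $1/\nu$, uniformly on compact subsets of the regular part. This followed work on the classical Kepler manifold [GL, BEY]. Their proof expands ${}_1F_1(\alpha;\beta;t)$ when all $t_i\to\infty$ at comparable rates, and ${}_2F_1(\alpha,\nu;\beta;t)$ for fixed $t\in(0,1)^\ell$ [EU, Theorems 6.2, 6.3]. For real matrix argument, Butler and Wood [BW] gave Laplace approximations whose relative error is uniformly bounded in certain cases.

On smooth compact $X$, the asymptotics are due to Tian, Catlin and Zelditch (see [MM]). For singular spaces, the best general results I know are:

* expansions on compact subsets of the regular part [MM, HM];
* expansions on orbifolds [DLM], which use orbifold metrics rather than restrictions of ambient metrics;
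* $L^1$ convergence of $\nu^{-1}\log\rho_\nu$ [CMM, WZ], and weak convergence of Bergman measures [F].

On smooth spaces with degenerate curvature, full expansions are known on curves [MS] and at quasihomogeneous points of good finite type [C]. I know of no earlier expansion at a general singular point.

### New results

**Theorem A.** *Assume (I) or (II), and let $x\in X$ be any point. There are an integer $D\ge1$, depending only on the germ $(X,x)$, and polynomials $p_j$ such that, for every $J$,*
$$\nu^{-n}\rho_\nu(x)=\frac1{\operatorname{mult}_xX}+\sum_{j=1}^J\nu^{-j/D}p_j(\log\nu)+o(\nu^{-J/D}).$$
*If $(X,x)$ is isomorphic to the germ of a cone at its vertex, one can take $D=1$ and all $p_j$ constant.*

Section 2.6 shows that fractional powers and logarithms both occur.

**Corollary.** *On a Kepler variety or Kepler ball, for every potential satisfying (II) and at every point of rank $j\le\ell$, the function $\nu^{-n}\rho_\nu$ has a complete expansion in integer powers of $1/\nu$. Its leading term is $\prod_{i=0}^{\ell-j-1}g(\theta i)$.*

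Theorem A cannot be uniform in $x$, because the multiplicity jumps. For the two potentials in (1), the next theorem describes the transition between strata to all orders.

Give $[0,\infty]$ the smooth coordinate $s=t/(1+t)$. For $\gamma\in\mathbb C$, let $\mathcal C^\gamma$ be the space of functions $\prod(1+t_i)^\gamma\,h$, where $h$ is symmetric and smooth on the closed cube $[0,\infty]^\ell$.

**Theorem B.**

*(i) $F_\ell$ is smooth on $[0,\infty]^\ell$, and $F_\ell(\infty,t_2,\dots,t_\ell)=F_{\ell-1}(t_2,\dots,t_\ell)$. Hence, for $t_1\ge\dots\ge t_\ell\ge0$ and $1\le j\le\ell$, the flat density satisfies*
$$\nu^{-n}\rho_\nu(z)=\sum_{\mathbf k\in\mathbb N^j,\ |\mathbf k|<J}\frac{F_{j,\mathbf k}(\nu t_{j+1},\dots,\nu t_\ell)}{(\nu t_1)^{k_1}\cdots(\nu t_j)^{k_j}}+O\big((\nu t_j)^{-J}\big),$$
*uniformly for $\nu t_j\ge1$. The $F_{j,\mathbf k}$ are smooth on $[0,\infty]^{\ell-j}$, and $F_{j,0}=F_{\ell-j}$.*

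*(ii) There is a polynomial $\Pi$, of degree at most $q$ in each variable, such that for every $\eta<1$,*
$$F_\ell(t)=\Pi(1/t_1,\dots,1/t_\ell)+O(e^{-\eta\min t_i})\qquad(\min t_i\ge1).$$
*In general this fails for $\eta>1$.*

*(iii) There are $B_j\in\mathcal C^0$, with $B_0=F_\ell$, such that the bounded density satisfies*
$$\nu^{-n}\rho_\nu(z)=\sum_{j<J}\nu^{-j}B_j\Big(\frac{\nu t_1}{1-t_1},\dots,\frac{\nu t_\ell}{1-t_\ell}\Big)+O(\nu^{-J}),$$
*uniformly on the entire Kepler ball.*

On compact subsets of the regular part, Taylor expansion at $(\infty,\dots,\infty)$ recovers the expansions of [EU]. Their hypergeometric theorems improve in the same way. Put
$$\Phi_{\alpha,\beta}(t)=e^{-\operatorname{tr}t}\sum_{\mathbf m}\frac{\Gamma_\ell(\mathbf m+\alpha)}{\Gamma_\ell(\mathbf m+\beta)}E^{\mathbf m}(t)=\frac{\Gamma_\ell(\alpha)}{\Gamma_\ell(\beta)}e^{-\operatorname{tr}t}\,{}_1F_1(\alpha;\beta;t).$$

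**Theorem C.** *Let $\operatorname{Re}\alpha>\delta-1$ and $\beta\in\mathbb C$.*

*(i) $\Phi_{\alpha,\beta}\in\mathcal C^{\alpha-\beta}$.*

*(ii) There are $f_j\in\mathcal C^{\alpha-\beta}$, with $f_0=\Phi_{\alpha,\beta}$, such that, with $\tau_i=\nu t_i/(1-t_i)$ and uniformly for $t\in[0,1)^\ell$,*
$$\frac{\Gamma_\ell(\alpha)}{\Gamma_\ell(\beta)}N(c-t)^\nu\,{}_2F_1(\alpha,\nu;\beta;t)=\sum_{j<J}\nu^{-j}f_j(\tau)+O\big(\nu^{-J}N(c+\tau)^{\operatorname{Re}(\alpha-\beta)}\big).$$

## 2. Proof of Theorem A

The notation in this section is independent of the Jordan notation. We show that, to any prescribed order, $\rho_\nu(x)$ is computed by a finite Gram matrix of polynomials. The key step is Lemma 2.

Write $O^*(\nu^{-s})$ for $O(\nu^{-s}(\log\nu)^C)$ with some constant $C$.

### 2.1. The local norm

Fix an integer $k\ge1$ and put $m=4k+1$. Take coordinates $z$ centred at $x$ with $\partial_i\bar\partial_j\phi(0)=\delta_{ij}$. Choose the frame of $L$ so that the degree $m$ Taylor polynomial $\phi_m$ of $\phi$ has no constant, purely holomorphic or purely antiholomorphic terms. Thus
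$$\phi_m=\sum z_i\bar z_j\phi_{ij}(z),\qquad \phi_{ij}(0)=\delta_{ij}.$$
On a small ball $B$ we have $0.9|z|^2\le\phi\le1.1|z|^2$ and $|\phi-\phi_m|\le0.1|z|^2$. Define
$$\langle f,g\rangle=\nu^n\int_{X\cap B}f\bar g\,e^{-\nu\phi}dV,\qquad \|f\|^2=\langle f,f\rangle .$$

We use two classical facts, due to Lelong and Thie (see [D, Ch. III]). First, the Euclidean volume of $X\cap B(0,\varrho)$, divided by $\pi^n\varrho^{2n}/n!$, decreases to $\operatorname{mult}_xX$ as $\varrho\downarrow0$. Hence, for $q\ge0$ and $\epsilon>0$,
$$\|1\|^2\to\operatorname{mult}_xX,\qquad \nu^n\int_{X\cap B}|z|^{2q}e^{-\epsilon\nu|z|^2}dV=O(\nu^{-q}).\tag{2}$$

Second, a nonnegative plurisubharmonic function $u$ on $X$ satisfies $u(z)\le C\varrho^{-2n}\int_{X\cap B(z,\varrho)}u\,dV$. Apply this with $\varrho=\nu^{-1/2}$ to $w\mapsto|f(w)|^2e^{-\nu\phi(w)+C\nu|w-z|^2}$. For holomorphic $f$ and large $\nu$ we get
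$$|f(z)|\le C\|f\|\,e^{\nu\phi(z)/2},\qquad z\in X\cap\tfrac12B.\tag{3}$$

### 2.2. Resolution

By Hironaka's theorem, after shrinking $B$ there is a resolution $\pi:\tilde X\to X\cap B$ on which the maximal ideal of $x$ becomes the ideal of a divisor $\sum a_iE_i$ with compact simple normal crossing support. Put $D=\operatorname{lcm}(a_i)$. For a holomorphic germ $f$ on $(X,x)$, put
$$\operatorname{ord}f=\min_i\frac{\operatorname{ord}_{E_i}(f\circ\pi)}{a_i}\in\tfrac1D\mathbb N\cup\{\infty\}.$$
This is the Samuel–Rees order: $\operatorname{ord}f\ge q$ if and only if $|f|=O(|z|^q)$ on $X$ near $0$.

Each point of $\pi^{-1}(x)$ is the centre of a coordinate polydisc $U$ on which
$$z\circ\pi=u^av(u),\qquad u^a=u_1^{a_1}\cdots u_l^{a_l},\qquad 1\le l\le n,$$
where $v$ is a nowhere vanishing holomorphic vector and $|v(0)|=1$. It follows that $\phi_m\circ\pi=|u^a|^2\psi$, with $\psi$ smooth and $\psi(0)=1$. Shrink $U$ so that all data are smooth on its closure and
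$$\pi(U)\subset\tfrac12B,\qquad \psi\ge0.9,\qquad \phi\circ\pi\le1.2|u^a|^2 .$$
Since $d(u^av_j)=u^a(dv_j+v_j\,d\log u^a)$, the measure $\pi^*dV$ is a smooth multiple of
$$d\sigma=|u^a|^{2n}|u_1\cdots u_l|^{-2}\,d\lambda(u),$$
where $\lambda$ is Lebesgue measure.

Choose a function $0\le\chi\le1$, equal to $1$ near $\pi^{-1}(x)$, that is a finite sum of smooth functions compactly supported in such polydiscs. Put
$$\langle f,g\rangle^\circ=\nu^n\int_{\tilde X}\chi\,\pi^*\big(f\bar g\,e^{-\nu\phi_m}dV\big).$$
We have $|1-\chi e^{\nu(\phi-\phi_m)}|\le C\nu|z|^{m+1}e^{0.1\nu|z|^2}$. For a fixed polynomial $g$, Cauchy–Schwarz and (2) therefore give
$$|\langle f,g\rangle-\langle f,g\rangle^\circ|\le C\nu^{-2k}\|f\|.\tag{4}$$
Moreover, $\langle f,g\rangle^\circ$ is a finite sum of integrals
$$I(\nu)=\nu^n\int_U(f\circ\pi)\,\Psi\,e^{-\nu|u^a|^2\psi}\,d\sigma,\tag{5}$$
where $\Psi\in C_c^\infty(U)$ is independent of $f$ and $\nu$.

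### 2.3. Two lemmas

Let $\mathcal R$ be the ring of functions of large $\nu$ that have an asymptotic expansion $\sum_{j\ge0}\nu^{-j/D}p_j(\log\nu)$ with polynomials $p_j$. An element is invertible if $p_0$ is a nonzero constant.

**Lemma 1.** *If $f,g$ are polynomials and $\operatorname{ord}f\ge q\in\frac1D\mathbb N$, then $\nu^q\langle f,g\rangle^\circ\in\mathcal R$.*

*Proof.* We use the method of complex powers of Atiyah and Bernstein–Gelfand. Write $f\circ\pi=u^\beta\tilde f$, with $\beta_i\ge qa_i$ and $\tilde f$ holomorphic. For $0<\operatorname{Re}s<n$,
$$\int_0^\infty\nu^{s-n-1}I(\nu)\,d\nu=\Gamma(s)\int_Uu^\beta\prod_{i\le l}|u_i|^{2(n-s)a_i-2}\;\tilde f\,\Psi\,\psi^{-s}\,d\lambda .$$
Integrate by parts repeatedly, using
$$\partial_{u_i}\big(u_i^{\beta_i+j+1}|u_i|^{2(n-s)a_i-2}\big)=\big(\beta_i+j+(n-s)a_i\big)\,u_i^{\beta_i+j}|u_i|^{2(n-s)a_i-2}.$$
This continues the integral over $U$ meromorphically to $\operatorname{Re}s>0$, with polynomial growth in vertical strips. Its poles have order at most $l$ and lie at points
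$$s=n+(\beta_i+j)/a_i\in n+q+\tfrac1D\mathbb N .$$
The factor $\Gamma(s)$ decays exponentially in vertical strips. Mellin inversion and a shift of the contour to the right give the expansion. ∎

Suppose $(X,x)$ is the cone over a projective variety $Y$. We may then take $\tilde X$ to be a neighbourhood of the zero section in the pullback of $\mathcal O(-1)$ to a resolution of $Y$. The divisor is the reduced zero section, so $D=l=1$ and all poles are simple. In this case $\mathcal R$ may be replaced throughout by the ring of functions with an expansion in powers of $1/\nu$.

**Lemma 2.** *Let $g$ be a fixed polynomial. Uniformly over all square-integrable holomorphic $f$ on $X\cap B$ with $\operatorname{ord}f\ge k$,*
$$\langle f,g\rangle=O^*(\nu^{-k/2})\,\|f\| .$$

*Proof.* By (4) it suffices to estimate (5). Fix $|u_1|,\dots,|u_l|$ and $u_{l+1},\dots,u_n$, and integrate first over the resulting torus. On this torus $\tau=\nu|u^a|^2$ is constant.

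Treating $\tau$ as a parameter, define $G=\Psi e^{-\tau\psi}$ on all of $U$. Each derivative of $G$ is $O(e^{-0.8\tau})$. Let $T_i$ denote Taylor truncation to degree less than $ka_i$ in the variables $(u_i,\bar u_i)$, at $u_i=0$. These operators commute.

Any function $T_iH$ has only Fourier modes of absolute value less than $ka_i$ in $\arg u_i$. The holomorphic function $f\circ\pi$ is divisible by $u_i^{ka_i}$, so it has only modes at least $ka_i$. Their product therefore integrates to zero over the torus. Hence we may replace $G$ by $\prod_{i\le l}(1-T_i)G$.

Taylor's integral formula, applied in each variable, gives on the torus
$$\Big|\prod_{i\le l}(1-T_i)G\Big|\le C|u^a|^ke^{-0.8\tau}\le C'\nu^{-k/2}e^{-0.7\tau}.$$
By (3), $|f\circ\pi|\le C\|f\|e^{0.6\tau}$ there. Therefore
$$|I(\nu)|\le C\nu^{-k/2}\|f\|\;\nu^n\!\int_Ue^{-0.1\nu|u^a|^2}d\sigma .$$
With $y_i=|u_i|^{2a_i}$, the last integral is a constant times $\int e^{-0.1\nu y_1\cdots y_l}(y_1\cdots y_l)^{n-1}dy$ over a bounded box. This is $O^*(\nu^{-n})$. ∎

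### 2.4. Reduction to a finite Gram matrix

Let $\mathcal I_q$ be the ideal of germs of order at least $q$. It contains the $k$-th power of the maximal ideal when $q\le k$. So for each $q\in\frac1D\mathbb N$ with $q<k$ we can choose a finite-dimensional space $\mathcal V_q$ of polynomials such that
$$\mathcal I_q=\mathcal V_q\oplus\mathcal I_{q+1/D},\qquad \mathcal V_0=\mathbb C .$$
Let $f_0=1,f_1,\dots$ be a basis of $\mathcal V=\bigoplus_{q<k}\mathcal V_q$ with $f_i\in\mathcal V_{q_i}$. Put
$$A_{ij}=\nu^{q_i}\langle f_i,f_j\rangle,\qquad H_{ij}=\nu^{(q_i+q_j)/2}\langle f_i,f_j\rangle .$$
(A similar graded normalization is used for degenerating families in [WZ].) By Lemma 1 and (4), the entries of $A$ lie in $\mathcal R+O(\nu^{-k})$.

We claim that *$H$ converges to a positive definite block diagonal matrix.*

If $q_i>q_j$, then $H_{ij}=\nu^{-(q_i-q_j)/2}A_{ij}\to0$. The case $q_i<q_j$ follows by hermitian symmetry. If $q_i=q_j$, then $H_{ij}=A_{ij}$ is bounded, by (2). Its leading polynomial is therefore constant, and it converges with error $O(\nu^{-\epsilon})$ for some $\epsilon>0$.

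If the limit were degenerate, some nonzero $f\in\mathcal V_q$ would satisfy $\|f\|^2=O(\nu^{-q-\epsilon})$. Taking $\nu\asymp|z|^{-2}$ in (3) gives $|f|=O(|z|^{q+\epsilon})$. This contradicts $\operatorname{ord}f=q$, and proves the claim.

Since $\det A=\det H$ has a positive limit, Cramer's rule shows that
$$c_j:=(A^{-1})_{j0}\in\mathcal R+O^*(\nu^{-k}),\qquad c_0=(H^{-1})_{00}\to\frac1{\operatorname{mult}_xX}.\tag{6}$$
Put $K=\sum\bar c_jf_j$. Then $\langle v,K\rangle=v(0)$ for all $v\in\mathcal V$. In particular $\|K\|^2=K(0)=c_0$.

Now let $f$ be holomorphic and square-integrable on $X\cap B$. Write $f=v+w$, with $v\in\mathcal V$ and $\operatorname{ord}w\ge k$. By the claim, the coefficient of $f_j$ in $v$ is $O(\nu^{q_j/2})\|v\|$. Since $q_j<k$, Lemma 2 gives $|\langle w,v\rangle|\le o(1)\|w\|\|v\|$, uniformly in $f$. Hence $\|w\|\le2\|f\|$ for large $\nu$. Using Lemma 2 again, together with $c_j=O^*(1)$, we get
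$$|f(0)-\langle f,K\rangle|=|\langle w,K\rangle|=O^*(\nu^{-k/2})\|f\| .$$
The norm over $X$ dominates the norm over $X\cap B$, so
$$\nu^{-n}\rho_\nu(x)\le c_0+O^*(\nu^{-k/2}).\tag{7}$$

### 2.5. The lower bound

We use Tian's peak section method in the ambient manifold. Let $\omega_0$ be $\omega$ in case (I), and the Euclidean or Bergman metric in case (II). It is complete, with Ricci curvature bounded below.

For small fixed $\varrho$, every $\omega_0$-ball of radius $\varrho$ lies in a chart where $\omega_0$ is uniformly equivalent to the Euclidean metric. Each such ball meets $X$ in uniformly bounded volume. In case (I) both facts follow from compactness. In case (II), $M$ is homogeneous under isometries that are birational maps of bounded degree, and algebraic sets of bounded degree have bounded volume in a Euclidean unit ball.

Let $B_\varrho$ be the $\omega_0$-ball about $x$, with $B_{3\varrho}\Subset B$. Take $\chi_1\in C_c^\infty(B)$ equal to $1$ on $B_{3\varrho}$. The $L^2(M,h^\nu)$ norm of $\bar\partial(\chi_1K)$ is exponentially small in $\nu$.

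For large $\nu$ we have $2\pi\nu\omega+\operatorname{Ric}\omega_0\ge\omega_0$. The Hörmander–Demailly theorem [D, Ch. VIII] then gives a holomorphic section $S$ on $M$ such that $S-\chi_1K$ is exponentially small in $L^2(M)$. Thus $S-K$ is exponentially small in $L^2(B_{3\varrho})$, and $S$ is exponentially small in $L^2(M\setminus B_\varrho)$.

The proof of (3), applied on $M$, bounds the squared pointwise norm of a holomorphic section by $C\nu^{\dim M}$ times its squared $L^2$ norm on the surrounding $\varrho$-ball. So $|S-K|_{h^\nu}$ is exponentially small on $B_{2\varrho}$. By Fubini and the volume bound, $\int_{X\setminus B_{2\varrho}}|S|^2_{h^\nu}dV$ is also exponentially small.

Testing with $S$ gives $\nu^{-n}\rho_\nu(x)\ge c_0-O(e^{-\epsilon\nu})$. Together with (6) and (7), this yields the expansion up to $O^*(\nu^{-k/2})$, with the stated leading term. Since $k$ is arbitrary and asymptotic coefficients are unique, Theorem A follows. ∎

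### 2.6. Fractional powers and logarithms occur

Take $\phi=|z|^2$. Suppose $X$ is invariant under a diagonal circle action with positive weights. Averaging over the circle shows that $1/\rho_\nu(0)=\int_Xe^{-\nu|z|^2}dV$.

For the cusp $\{(\zeta^2,\zeta^3)\}$ this integral is
$$\int_0^\infty(4t+9t^2)e^{-\nu(t^2+t^3)}dt=\frac2\nu+3\int_0^\infty t^2e^{-\nu(t^2+t^3)}dt .$$
Hence
$$\nu^{-1}\rho_\nu(0)=\tfrac12-\tfrac{3\sqrt\pi}{16}\nu^{-1/2}+O(\nu^{-1}).$$

For the surface $z_1z_2=z_3^3$, put $t=\nu|z_1|^2$, $s=\nu|z_3|^2$ and $w=s^3/\nu$. Then
$$\frac{\nu^2}{\rho_\nu(0)}=\iint\Big(1+\frac w{t^2}+\frac{9s^2}{\nu t}\Big)e^{-t-s-w/t}dt\,ds=\int_0^\infty\Big(4\sqrt w\,K_1(2\sqrt w)+\frac{18s^2}\nu K_0(2\sqrt w)\Big)e^{-s}ds .$$
As $w\to0$, the Bessel functions satisfy $2\sqrt wK_1(2\sqrt w)=1+w\log w+O(w)$ and $2K_0(2\sqrt w)=-\log w+O(1)$. So the integral is $2+(18-12)\nu^{-1}\log\nu+O(\nu^{-1})$, and
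$$\nu^{-2}\rho_\nu(0)=\frac12-\frac32\,\frac{\log\nu}\nu+O(\nu^{-1}).$$

## 3. Proof of Theorem C(i)

### 3.1. Shift operators

Let $V(t)=\prod_{i<j}(t_i-t_j)$. The Sekiguchi operator
$$V(t)^{-1}\det\big[t_i^{\ell-j}\big(t_i\partial_i+\theta(\ell-j)+u\big)\big]_{i,j}$$
has $E^{\mathbf m}$ as an eigenfunction, with eigenvalue $\prod_i(m_i+\theta(\ell-i)+u)$; see [OO]. Conjugating by $e^{\operatorname{tr}t}$ gives
$$S_\ell(u)=V(t)^{-1}\det\big[t_i^{\ell-j}\big(t_i\partial_i+t_i+\theta(\ell-j)+u\big)\big]_{i,j},$$
which has the same eigenvalue on $e^{-\operatorname{tr}t}E^{\mathbf m}$. In particular we have the parameter shift used in [EU]:
$$\Phi_{\alpha,\beta}=S_\ell(\beta-\delta+1)\,\Phi_{\alpha,\beta+1}.\tag{8}$$
For $f\in\mathcal C^\gamma$, put $Rf=\lim_{t_1\to\infty}t_1^{-\gamma}f$.

**Lemma 3.** *The operator $S_\ell(u)$ maps $\mathcal C^\gamma$ to $\mathcal C^{\gamma+1}$, and $RS_\ell(u)=S_{\ell-1}(u)R$, where $S_0(u)=1$. On any cube $[T,\infty]^\ell$, the induced map on the smooth factors $h$ is bounded from $C^{k+\ell^2}$ to $C^k$, uniformly in $T$.*

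*Proof.* Let $f=\prod(1+t_i)^\gamma h(s)$. We have $t_i\partial_{t_i}=s_i(1-s_i)\partial_{s_i}$ and $V(t)=V(s)\prod(1+t_i)^{\ell-1}$. So $\prod(1+t_i)^{-\gamma-1}S_\ell(u)f$ equals
$$\frac1{V(s)}\det\Big[s_i^{\ell-j}(1-s_i)^{j-1}\Big(s_i+(1-s_i)\big(s_i(1-s_i)\partial_{s_i}+\gamma s_i+\theta(\ell-j)+u\big)\Big)\Big]h .$$
The determinant applied to $h$ is smooth and antisymmetric.

A smooth function vanishing on $s_i=s_j$ equals $s_i-s_j$ times the average of its $i$-th partial derivative along a segment inside the cube. The quotient still vanishes on any other diagonal where the function did. Dividing successively by the factors of $V(s)$ proves the mapping property and the bound.

At $s_1=1$ the first row of the matrix is $(1,0,\dots,0)$. The complementary minor is $\prod_{i\ge2}(1-s_i)$ times the determinant for $\ell-1$. The same factor occurs in $V(s)$. This proves the relation with $R$. ∎

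We also need the following classical fact.

**Lemma 4.** *Let $f\in C^\infty((-1,1)^\ell)$, and suppose that every pure derivative $\partial_i^kf$, $k\ge0$, is bounded. Then $f$ extends smoothly to the closed cube.*

*Proof.* The function $f(\cos\vartheta_1,\dots,\cos\vartheta_\ell)$ is smooth and periodic in each variable separately, with uniform bounds. Integration by parts shows that its cosine coefficients are $O((\max k_i)^{-J})$ for every $J$. Derivatives of Chebyshev polynomials on $[-1,1]$ grow polynomially in the degree. So the Chebyshev series of $f$ converges in $C^\infty([-1,1]^\ell)$. ∎

### 3.2. The Euler integral

Put $\gamma=\beta-\alpha$. By (8) and Lemma 3 we may assume $\operatorname{Re}\gamma>\delta-1$. Then the Euler integral holds (see the proof of [EU, Theorem 6.2]):
$$I(t):=\Gamma_\ell(\gamma)\Phi_{\alpha,\beta}(t)=\int_{0<x<c}e^{-(x|t)}N(x)^{\gamma-\delta}N(c-x)^{\alpha-\delta}dx.\tag{9}$$
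A subscript $*$ will mean that $\alpha,\gamma$ are replaced by their real parts. We first show that
$$I_*(t)\le C\prod(1+t_i)^{-\operatorname{Re}\gamma}.\tag{10}$$
For real parameters, comparing the positive series term by term gives $\Phi_{\alpha,\beta}\le C\Phi_{\alpha+1,\beta+1}$. In the integral for the latter, $N(c-x)^{\alpha+1-\delta}\le1\le e^{\ell-\operatorname{tr}x}$. Extending the integration to $\Omega$ gives a constant times $N(c+t)^{-\gamma}$, which proves (10).

Next we separate the variable $t_1$, by a Jordan version of the classical decomposition of the matrix beta distribution. Write $x=\lambda e_1+\zeta+x'$ in the Peirce decomposition for $e_1$. Primes refer to the subalgebra with unit $c'=c-e_1$. The variable $\zeta$ ranges over a space of dimension $2(\delta-1)$.

By the Schur complement formula [FK, Ch. VI], $x>0$ if and only if $\lambda>0$ and
$$y:=x'-\lambda^{-1}P(\zeta)e_1>0 .$$
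In that case $N(x)=\lambda N'(y)$. The Schur complement of $c-x$ is
$$c'-y-\frac{P(\zeta)e_1}{\lambda(1-\lambda)} .$$

For $0<y<c'$, put $T=P\big(e_1+(c'-y)^{1/2}\big)$. It preserves the Peirce spaces and $\Omega'$, fixes $e_1$, and sends $c'$ to $c'-y$. Substitute $\zeta=\sqrt{\lambda(1-\lambda)}\,T\xi$. The fundamental formula $P(T\xi)=TP(\xi)T$ gives
$$P(\zeta)e_1=\lambda(1-\lambda)\,v,\qquad v:=TP(\xi)e_1\ge0 .$$
Consequently:

* the domain becomes $0<\lambda<1$, $\ 0<y<c'$, $\ P(\xi)e_1<c'$;
* $x'=y+(1-\lambda)v$ and $N(c-x)=(1-\lambda)N'(c'-y-v)$;
* the Jacobian is $(\lambda(1-\lambda))^{\delta-1}$ times a function of $y$.

Since $v$ does not depend on $\lambda$, we obtain
$$I(t)=\int_0^1e^{-\lambda t_1}\lambda^{\gamma-1}(1-\lambda)^{\alpha-1}\Psi(\lambda,t')\,d\lambda,\qquad \Psi(\lambda,t')=\int e^{-(y|t')-(1-\lambda)(v|t')}d\mu(y,\xi).$$
Here $\mu$ is a complex measure independent of $\lambda$ and $t$, and $\mu_*=|\mu|$. For $\ell=1$, read $\Psi=1$.

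Put $w(t')=\prod_{i\ge2}(1+t_i)^{-\operatorname{Re}\gamma}$. The function $\Psi_*$ is nondecreasing in $\lambda$, so (10) gives $\Psi_*(0,t')\le CI_*(0,t')\le Cw(t')$. For $0\le\lambda\le\frac12$, the inequality $p^ke^{-p/2}\le C_ke^{-p/4}$ for $p\ge0$ now yields
$$|\partial_\lambda^k\Psi(\lambda,t')|\le C_k\Psi_*(0,t'/4)\le C_k'\,w(t').\tag{11}$$

For $t_1\le1$, we have directly $|\partial_{t_1}^kI|\le I_*(0,t')\le Cw(t')$.

For $t_1=1/\sigma\ge1$, take a smooth cutoff $\chi(\lambda)$ equal to $1$ on $[0,\frac14]$ and to $0$ for $\lambda\ge\frac12$. Put $H=\chi\,(1-\lambda)^{\alpha-1}\Psi$. Then
$$t_1^\gamma I=\int_0^\infty e^{-p}p^{\gamma-1}H(\sigma p,t')\,dp+\int_{1/4}^1\sigma^{-\gamma}e^{-\lambda/\sigma}(1-\chi)\lambda^{\gamma-1}(1-\lambda)^{\alpha-1}\Psi\,d\lambda .$$
Every $\sigma$-derivative of the first term is $O(w(t'))$, by (11). Every $\sigma$-derivative of $\sigma^{-\gamma}e^{-\lambda/\sigma}$ is bounded for $\frac14\le\lambda\le1$ and $0<\sigma\le1$. So the derivatives of the second term are $O(I_*(0,t'))=O(w(t'))$.

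Thus $\prod(1+t_i)^\gamma I$ has bounded derivatives of all orders in $s_1$. By symmetry the same holds in each $s_i$. Lemma 4 completes the proof. ∎

## 4. Proof of Theorem C(ii)

For $\nu>\delta-1$, let $W_\nu$ be the Wishart random variable on $\Omega$, with density $e^{-\operatorname{tr}w}N(w)^{\nu-\delta}/\Gamma_\ell(\nu)$. Its Laplace transform is $N(c+\cdot)^{-\nu}$. We regard symmetric functions of eigenvalues as functions on $\overline\Omega$.

**Lemma 5.** *For $f\in\mathcal C^\gamma$ there are $f_j\in\mathcal C^\gamma$, with $f_0=f$, such that, uniformly in $\tau\in[0,\infty)^\ell$,*
$$\mathbb E\,f\big(P(\tau^{1/2})W_\nu/\nu\big)=\sum_{j<J}\nu^{-j}f_j(\tau)+O\big(\nu^{-J}N(c+\tau)^{\operatorname{Re}\gamma}\big).$$

*Proof.* Put $\sigma_i=\tau_i/(1+\tau_i)$ and
$$\Theta(\sigma;\lambda,w)=\frac{N(\lambda c+P(\tau^{1/2})w)}{N(c+\tau)}=\sigma_1\cdots\sigma_\ell\,N(\lambda\tau^{-1}+w).$$
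This is a polynomial in $(\sigma,\lambda,w)$, because $N(w+\sum y_ie_i)$ is affine in each $y_i$. By monotonicity of $N$, we have $\Theta(\sigma;1,w)\ge\min(1,w_{\min})^\ell$, where $w_{\min}$ is the least eigenvalue of $w\in\Omega$.

If $\mu_i$ are the eigenvalues of $P(\tau^{1/2})w$, then
$$\prod_i\Big(\lambda+\frac{\mu_i}{1+\mu_i}\Big)=\frac{\Theta(\sigma;\lambda,(1+\lambda)w)}{\Theta(\sigma;1,w)} .$$
So the elementary symmetric functions of the numbers $\mu_i/(1+\mu_i)$ are polynomials in $(\sigma,w)$ divided by $\Theta(\sigma;1,w)$.

Extend the smooth factor $h$ of $f$ to a smooth symmetric function on $\mathbb R^\ell$. By Glaeser's theorem [G], it is a smooth function of the elementary symmetric polynomials. Hence
$$G(\sigma,w)=N(c+\tau)^{-\gamma}f(P(\tau^{1/2})w)$$
is smooth on $[0,1]^\ell\times\Omega$. Each of its derivatives is bounded by a constant times a power of $\Lambda(w)=1+\operatorname{tr}w+N(w)^{-1}$.

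Expand $G$ in $w$ about $c$, with remainder $O(|w-c|^{2J}\Lambda(w)^C)$, and put $w=W_\nu/\nu$. This variable has mean $c$, and its cumulants of order $k$ are constants times $\nu^{1-k}$. Its central moments of order $k$ are therefore polynomials in $1/\nu$, of size $O(\nu^{-k/2})$.

Each moment of $\Lambda(w)$ stays bounded as $\nu\to\infty$, since $\mathbb E\,N(w)^{-k}=\nu^{k\ell}\Gamma_\ell(\nu-k)/\Gamma_\ell(\nu)$. By Cauchy–Schwarz, the expected remainder is $O(\nu^{-J})$. The resulting coefficients are smooth in $\sigma$. They are symmetric because the expectation is. ∎

By [FK, Lemma XI.2.3],
$$\int_\Omega e^{-(x|t^{-1})}E^{\mathbf m}(x)N(x)^{\nu-\delta}dx=\Gamma_\ell(\nu)(\nu)_{\mathbf m}N(t)^\nu E^{\mathbf m}(t).$$
Let $f=e^{-\operatorname{tr}}\sum b_{\mathbf m}E^{\mathbf m}\in\mathcal C^\gamma$, with $b_{\mathbf m}$ of polynomial growth. Put $\tau_i=\nu t_i/(1-t_i)$, so that $t^{-1}-c=\nu\tau^{-1}$. Summing the absolutely convergent series gives
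$$N(c-t)^\nu\sum b_{\mathbf m}(\nu)_{\mathbf m}E^{\mathbf m}(t)=\mathbb E\,f\big(P(\tau^{1/2})W_\nu/\nu\big).\tag{12}$$
This holds on $(0,1)^\ell$, and by continuity on $[0,1)^\ell$. Taking $f=\Phi_{\alpha,\beta}$ and applying Lemma 5 proves Theorem C(ii). ∎

## 5. Proof of Theorem B and the Corollary

Write $(x)_k$ for the rising factorial. The function $g(x)(x+1)_q$ is a monic polynomial of degree $q$. Indeed, if $\kappa$ is an integer, it equals $(x+1)_{b+\kappa}(x+\theta)_\kappa$. Otherwise $\theta$ and $\kappa$ are both halves of odd integers, and it equals $(x+\theta)_{1+b+\kappa-\theta}(x+1)_{\theta+\kappa-1}$.

Write this polynomial as $\prod_{i\le q}(x+u_i)$. Fix an integer $Q\ge\max(q,\delta)$, and put $u_i=i$ for $q<i\le Q$. Then $g(x)=\prod_{i\le Q}(x+u_i)/(x+1)_Q$. Comparing eigenvalues gives
$$F_\ell=S_\ell(u_1)\cdots S_\ell(u_Q)\,\Phi_{\delta,\delta+Q}.\tag{13}$$
The same formula holds for $F_{\ell-1}$, with the same $u_i$ and $Q$, and with $\delta-\theta$ in place of $\delta$.

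**Part (i).** Theorem C(i), Lemma 3 and (13) give $F_\ell\in\mathcal C^0$. Substituting $x=P(t^{-1/2})w$ in (9) yields
$$N(t)^Q\Phi_{\delta,\delta+Q}(t)=\mathbb P(W_Q<t).\tag{14}$$
As $t_1\to\infty$, the Schur complement criterion shows that these events increase to $\{W_Q'<t'\}$. By its Laplace transform, the Peirce component $W'_Q$ is the Wishart variable of rank $\ell-1$ with the same parameter $Q$.

So $R\Phi_{\delta,\delta+Q}$ is the corresponding function of rank $\ell-1$, interpreted as $1$ when $\ell=1$. Lemma 3 and (13) now give $RF_\ell=F_{\ell-1}$. The stated expansion is Taylor's formula in the variables $1/t_1,\dots,1/t_j$, combined with (1).

**Part (ii).** The function $\varepsilon=1-N^Q\Phi_{\delta,\delta+Q}$ is smooth on $[1,\infty]^\ell$. On $[T,\infty]^\ell$, formula (14) gives
$$0\le\varepsilon\le\mathbb P(\operatorname{tr}W_Q\ge T)=O(e^{-\eta T})\quad\text{for every }\eta<1,$$
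because $\operatorname{tr}W_Q$ has a Gamma distribution of scale $1$.

In the coordinates $s_i$ this cube has side $1/(1+T)$, and each derivative of $\varepsilon$ is bounded independently of $T$. Interpolation between the $C^0$ norm and a high $C^k$ norm shows that every derivative of $\varepsilon$ is also $O(e^{-\eta T})$ there, for every $\eta<1$. Lemma 3 therefore gives
$$F_\ell=S_\ell(u_1)\cdots S_\ell(u_Q)N^{-Q}+O(e^{-\eta\min t_i}).$$

Column operations give $\det[t_i^{\ell-j}(t_i+\theta(\ell-j))]=N(t)V(t)$. Hence $S_\ell(u)N^{-u}=N^{1-u}$, and the main term equals $S_\ell(u_1)\cdots S_\ell(u_q)N^{-q}$.

Let $p$ be a symmetric polynomial of degree at most $k$ in each variable. The determinant formula shows that $S_\ell(u)(N^{-q}p)=N^{-q}\tilde p$, where $\tilde p$ is a symmetric polynomial of degree at most $k+1$ in each variable. After $q$ steps we obtain the required polynomial in the variables $1/t_i$.

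For sharpness, take $2\times2$ matrices of rank at most one. Then $g(x)=(x+1)/(x+2)$, and
$$F_1(t)=1-t^{-1}+t^{-2}-t^{-2}e^{-t}.$$

**Part (iii).** Apply (12) and Lemma 5 to $f=F_\ell$ in the second formula of (1). By Stirling's series, $\nu^{-n}\Gamma_\ell(\nu)/\Gamma_\ell(\nu-n/\ell)$ has an expansion in powers of $1/\nu$ with leading term $1$. Multiplying the two expansions proves (iii). ∎

**Proof of the Corollary.** The structure group preserves rank and moves any point of rank $j$ to a tripotent $e$. Let $Z=Z^2\oplus Z^1\oplus Z^0$ be the Peirce decomposition for $e$, and let $B(\cdot,\cdot)$ be the Bergman operator. The map
$$(u,v,w)\mapsto B(v,-e)(u+w)$$
has derivative equal to the identity at $(e,0,0)$. Near that point, $B(v,-e)$ lies in the structure group and $\operatorname{rank}(u+w)=j+\operatorname{rank}w$. So the germ $(Z_\ell,e)$ is isomorphic to the germ at $0$ of the cone
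$$Z^2\times Z^1\times\{w\in Z^0:\operatorname{rank}w\le\ell-j\}.$$
Theorem A gives an expansion in integer powers, whose leading term does not depend on the potential. For the flat potential, Theorem B(i) identifies this term as $F_{\ell-j}(0)=\prod_{i=0}^{\ell-j-1}g(\theta i)$. ∎

## References

* [BEY] H. Bommier-Hato, M. Engliš, E.-H. Youssfi, *Bergman kernels, TYZ expansions and Hankel operators on the Kepler manifold*, arXiv:1601.03721.
* [BW] R. Butler, A. Wood, *Laplace approximations for hypergeometric functions with matrix argument*, Ann. Statist. 30 (2002), 1155–1177.
* [C] Y.-L. Chiang, *Bergman kernel asymptotics for semipositive line bundles near curvature-degenerate points*, arXiv:2609.24869.
* [CMM] D. Coman, X. Ma, G. Marinescu, *Equidistribution for sequences of line bundles on normal Kähler spaces*, Geom. Topol. 21 (2017).
* [D] J.-P. Demailly, *Complex Analytic and Differential Geometry*.
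* [DLM] X. Dai, K. Liu, X. Ma, *On the asymptotic expansion of Bergman kernel*, J. Differential Geom. 72 (2006).
* [EU] M. Engliš, H. Upmeier, *Reproducing kernel functions and asymptotic expansions on Jordan-Kepler manifolds*, arXiv:1708.03388.
* [F] S. Finski, *On the localization of the Bergman kernel and applications to Toeplitz theory*, arXiv:2508.03416.
* [FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.
* [G] G. Glaeser, *Fonctions composées différentiables*, Ann. of Math. 77 (1963).
* [GL] T. Gramchev, A. Loi, *TYZ expansion for the Kepler manifold*, arXiv:0705.2118.
* [HM] C.-Y. Hsiao, G. Marinescu, *Asymptotics of spectral function of lower energy forms and Bergman kernel of semi-positive and big line bundles*, Comm. Anal. Geom. 22 (2014).
* [MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.
* [MS] G. Marinescu, N. Savale, *Bochner Laplacian and Bergman kernel expansion of semipositive line bundles on a Riemann surface*, Math. Ann. 389 (2024).
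* [OO] A. Okounkov, G. Olshanski, *Shifted Jack polynomials, binomial formula, and applications*, Math. Res. Lett. 4 (1997).
* [WZ] L. Wang, S. Zhou, *Bergman kernels on degenerations*, arXiv:2304.01943.
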